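\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\infty}
\newcommand{\Cat}{\mathbf{Cat}_{\infty}}
\newcommand{\End}{\underline{End}^{\sqcup}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Ed}{\mathrm{Ed}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\textbf{The brane action by collapsing subtrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of To\"en's theorem that an $\s$-operad $\OO$ in an $\s$-topos, with
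$\OO(0)\simeq\OO(1)\simeq *$, acts laxly on $\OO(2)$ by cospans, and of his criterion for this to be a
genuine action. All the coherences come from one functorial operation on trees: collapse a subtree to a
vertex, and attach a stump to that vertex. The proof needs no rectification, model structure,
monoidal envelope or twisted arrow $\s$-category. We also show by an example that the criterion has to
include composition with the nullary operation, a case omitted from its original statement.
\end{abstract}

\tableofcontents

\section*{Introduction}

For the operad $E_k$ of little discs, forgetting the last disc defines a map $E_k(n+1)\to E_k(n)$ whose
fibre is, up to homotopy, a disc with $n$ holes. This fibre is a cobordism from $n$ spheres to one
sphere, and the sphere is itself $E_k(2)$. To\"en discovered in \cite{to} that there is a similar
picture for any $\s$-operad $\OO$ with a single nullary and a single unary operation, provided
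cobordisms are replaced by cospans. Mapping these cospans into a derived stack $X$ gives his brane
operations on the derived category of $\Map(\OO(2),X)$.

The cospans are easy to write down, and the difficulty lies in the higher coherences between them.
In this paper we obtain all these coherences from one functor between ordinary categories.

\begin{center}\textbf{The action by cospans}\end{center}

Let $\T$ be an $\s$-topos. For $K\in\T$, let $\End(K)$ be the categorical $\s$-operad whose $n$-ary
operations are families of cospans $\coprod_n K\to F\leftarrow K$, composed by push-out
(Definition \ref{dend}).

\begin{thm}[See \ref{tlax} and \ref{pcrit}]\label{tmain}
Let $\OO$ be an $\s$-operad in $\T$ with $\OO(0)\simeq\OO(1)\simeq *$.
\begin{enumerate}
\item There is a natural lax morphism $ad:\OO\to\End(\OO(2))$ of categorical $\s$-operads over $\T$,
whose component in arity $n$ is the cospan
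\begin{equation}\label{cospan}
\coprod_n \OO(n)\times\OO(2)\longrightarrow \OO(n+1)\longleftarrow \OO(2)\times\OO(n)
\end{equation}
in $\T/\OO(n)$. The legs are compositions, and $\OO(n+1)\to\OO(n)$ inserts the nullary operation in the
last input.
\item The lax morphism $ad$ is a morphism if and only if the square
$$Q_{m,n}:\quad\vcenter{\xymatrix{
\OO(n+1)\times\OO(m)\displaystyle{\coprod_{\OO(2)\times\OO(n)\times\OO(m)}}\OO(n)\times\OO(m+1)
\ar[r]\ar[d] & \OO(n+m)\ar[d]\\
\OO(n)\times\OO(m)\ar[r] & \OO(n+m-1)}}$$
is cartesian for all $m\geq 2$ and $n\geq 0$.
\item The squares $Q_{m,n}$ with $m,n\geq 2$ are cartesian if and only if $ad$ restricts to a morphism
on the trees without nullary vertices.
\end{enumerate}
\end{thm}

Part (1) is \cite[Thm.~3.1]{to}. Part (2) is \cite[Thm.~0.1 and Prop.~3.5]{to} with one necessary
correction: in \cite{to} the squares are required only for $m,n\geq 2$. The case $n=1$ is automatic, but
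the case $n=0$ is not. In \S 4 we give an operad which satisfies the printed hypothesis and admits no
morphism with components (\ref{cospan}). Part (3) says exactly what the printed hypothesis gives. For
$E_k$ the additional squares are cartesian, because capping a hole with a disc removes the hole.

\begin{center}\textbf{Collapsing a subtree}\end{center}

Let $S$ be a subtree of a tree $T$. Write $T/S$ for the tree in which $S$ is replaced by one vertex, and
$(T/S)^+$ for the result of giving that vertex a new input, closed by a nullary vertex. The proof rests
on the formula
$$E(T,S)=\OO(T)\times_{\OO(T/S)}\OO((T/S)^+).$$
For $E_k$, a point of $\OO(T)$ is a system of nested discs, and the fibre of $E(T,S)$ over it is the region
bounded by the spheres of the root and the leaves of $S$. In general, $E(T,S)$ is $\OO(T)\times\OO(2)$ when
$S$ is an edge, and is a base change of $\OO(n+1)$ when $S$ is a vertex with $n$ inputs. The two trees in
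the formula are strictly functorial in $(T,S)$, so $E$ is a functor. This functor encodes the lax action,
which is a genuine action exactly when $E(T,-)$ turns graftings into push-outs.

\begin{center}\textbf{Relations to earlier work}\end{center}

To\"en replaces $\OO$ by a strict operad in a model topos, defines transition maps separately for each
type of generating morphism of trees, and takes a fibrant and cofibrant replacement in a model category of
sections. Mann and Robalo \cite{mr} avoid strictification. In Lurie's model of $\s$-operads, they
encode the action by a fibration over the twisted arrow $\s$-category of the monoidal envelope of $\OO$.
Kern \cite{kt} extended their method to lax actions of certain coloured operads. Pourcelot \cite{po}
completed it, by proving that the functor in question is a fibration and by identifying its fibres, first
with Lurie's spaces of extensions and then with the fibres of $\OO(n+1)\to\OO(n)$. He also treats all
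coloured coherent $\s$-operads in spaces, which we do not consider. Coherence in the sense of
\cite[\S 3.3.1]{ha} includes nullary operations, so the correction above does not concern the
theorems stated with that hypothesis.

In our proof the pull-back defining $E$ replaces both the construction of this fibration and the
identification of its fibres. The same formula handles the lax case and an arbitrary $\s$-topos.

Several ideas are borrowed. From \cite{mr} we take the plan of first constructing a functor of
extensions and then imposing a push-out condition on it. The description of cospans by diagrams indexed by
subtrees is the dendroidal case of a construction of Barwick \cite{ba} and Haugseng \cite{hau}, developed
for general shapes by Kern \cite{ke}. Trees with a marked vertex are a standard tool for infinitesimal
bimodules \cite{dft}, which are related to twisted arrow categories of operads in \cite{ho} (see also
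\cite{bu}). One can think of $E$ as a dendroidal form of the infinitesimal bimodule $\OO(\bullet+1)$.
No result of these papers, or of \cite{to}, is used in the proof.

\begin{center}\textbf{Organisation of the paper}\end{center}

Section 1 recalls the definitions and proves the lemma on trees. Section 2 describes the operad of cospans
and a formal way to map into it. Section 3 proves the theorem, and Section 4 contains the example.

\bigskip

\textbf{Notations and conventions:} We follow \cite{ht}, and $\Cat$ is taken in a universe containing
$\T$. Besides straightening and the calculus of Kan extensions, we use three general facts.
\begin{itemize}
\item[(a)] In an $\s$-topos, base change preserves colimits, and $x\mapsto\T/x$ sends colimits to limits
\cite[\S 6.1.3]{ht}.
\item[(b)] The colimit of a functor $Y^{op}\to\Cat$ is obtained from the associated cartesian fibration
over $Y$ by inverting the cartesian arrows \cite[Cor.~3.3.4.3]{ht}.
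\item[(c)] If a functor between cocartesian fibrations over $B$ preserves cocartesian arrows and has a
right adjoint on each fibre, then these adjoints assemble to a right adjoint relative to $B$
(dual of \cite[Prop.~7.3.2.6]{ha}).
\end{itemize}

\section{Preliminaries on operads and trees}

\subsection{Reminders on trees and $\s$-operads}

Let $\Omega$ be the category of rooted trees of \cite{mw}. Vertices without inputs are allowed, and are
called \emph{stumps}. We write $\eta$ for the tree with one edge and no vertex, and $C_n$ for the corolla
with $n$ leaves. Each edge of a tree is a subtree, with that edge as root and only leaf. We identify each
vertex with the corolla around it. If the root $e$ of a subtree $S$ is a leaf of a subtree $R$, their
union is the \emph{grafting} $R\circ_e S$.

A morphism $f:T'\to T$ is a map on edges with the following property: for each vertex $v$ of $T'$ there
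is a subtree $f(v)$ of $T$, necessarily unique, such that $f$ sends the output of $v$ to its root and the
inputs of $v$ bijectively to its leaves. Every subtree $S'$ of $T'$ then has an image $f(S')$ in the same
sense, and images preserve inclusions and graftings. Every subtree with $n$ leaves is the image of a
morphism from $C_n$. We have posets, functorial in $T$,
$$\Ed(T)\subset\Sub(T),$$
consisting of the edges and of all the subtrees of $T$, ordered by inclusion.

An \emph{$\s$-operad} in $\T$ is a functor $\OO:\Omega^{op}\to\T$ satisfying the Segal condition
$\OO(T)\simeq\prod_v\OO(v)$, where $v$ runs over the vertices of $T$. In particular $\OO(\eta)\simeq *$.
We put $\OO(n)=\OO(C_n)$. Let $B=\T^{op}\times\Omega^{op}$. A \emph{categorical $\s$-operad over $\T$} is a
functor $B\to\Cat$ which preserves limits in the first variable and satisfies the Segal condition in the
second. We regard $\OO$ as the categorical $\s$-operad $(x,T)\mapsto\Map(x,\OO(T))$.

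An arrow $\beta:(x,T)\to(x',T')$ of $B$ is a pair $(u:x'\to x,\ f:T'\to T)$, and we write $\beta^*$ for its
action. For $A:B\to\Cat$, let $\int A\to B$ be the associated cocartesian fibration. A functor
$a:\int A\to\int A'$ over $B$ has comparison maps $\beta^*a\Rightarrow a\beta^*$.

\begin{df}
The functor $a$ is a \emph{lax morphism} if the comparison map is invertible whenever $f$ is the
inclusion of a subtree. It is a \emph{morphism}, that is, a natural transformation $A\to A'$, if all
comparison maps are invertible.
\end{df}

These are the definitions of \cite[\S 1.1]{to}, written with cocartesian fibrations.

\subsection{Trees with a chosen subtree}

Let $J$ be the category of pairs $(T,S)$ with $S\in\Sub(T)$, in which an arrow $(T,S)\to(T',S')$ is a
morphism $f:T'\to T$ with $S\subset f(S')$. The projection $\pi:J\to\Omega^{op}$ is the cartesian fibration
associated with the functor $\Sub$. An arrow is cartesian when $S=f(S')$.

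A subtree $S\subset T$ with $n$ leaves has $n+1$ \emph{branches}: the largest subtree of $T$ having the
root of $S$ as a leaf and, for each leaf of $S$, the largest subtree rooted at that leaf. The tree $T$ is
obtained by grafting the branches to $S$. By maximality, a morphism $f$ sends each branch of $S'$ into the
corresponding branch of $f(S')$.

Let $T/S$ be obtained by grafting the same branches to a corolla $v_S$ with $n$ leaves. Each of its edges
lies in exactly one branch of $v_S$. There is a morphism $c:T/S\to T$ which is the inclusion on each branch
and sends $v_S$ to $S$. If $S$ is an edge, $T/S$ is $T$ with a unary vertex inserted in that edge. A subtree
$R\supset S$ is obtained by grafting to $S$ a part of each branch. Grafting these parts to $v_S$ gives the
unique subtree $R/S\supset v_S$ with $c(R/S)=R$, and $c$ identifies the branches of $R/S$ with those of $R$.

Finally, let $(T/S)^+$ be obtained from $T/S$ by giving $v_S$ one more input, with a stump on top of it.
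The inclusion of edges is a morphism $d:T/S\to(T/S)^+$, the inner face contracting the new edge. Note that
$C_n/C_n=C_n$, and that $C_n^+$ is $C_{n+1}$ with a stump on its last leaf.

\begin{lem}\label{ltree}
The diagram $\xymatrix@1{T & T/S\ar[l]_-{c}\ar[r]^-{d} & (T/S)^+}$ in $\Omega$ is a contravariant functor of
$(T,S)\in J$.
\end{lem}

\textit{Proof:} Let $f:T'\to T$ satisfy $S\subset R:=f(S')$. We claim that there is a unique morphism
$\bar f:T'/S'\to T/S$ such that
$$c\bar f=fc\qquad\text{and}\qquad \bar f(v_{S'})\supset v_S.$$
Such a morphism must send $v_{S'}$ to $R/S$, and hence the branches of $v_{S'}$ into those of $R/S$. These
are the branches of $S'$ and of $R$, and the equation $c\bar f=fc$ says that $\bar f$ agrees with $f$ on
them. This determines $\bar f$ on every edge, and conversely this rule defines a morphism with the two
properties. The two properties are stable under composition, so uniqueness makes $f\mapsto\bar f$ a functor.

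Extend $\bar f$ to $(T'/S')^+\to(T/S)^+$ by sending the new edge to the new edge. This is a morphism.
Indeed, $v_{S'}$ with its new input goes to $R/S$ with its new leaf, the new stump goes to the new stump, and
every other vertex goes into a branch of $R/S$, which has not been modified. Morphisms are determined by
their effect on edges, so the extension is compatible with composition and with $d$. \hfill $\Box$

\section{The operad of cospans}

Let $\C$ be an $\s$-category with finite colimits. We call $F:\Sub(T)\to\C$ \emph{glued} if, for every
grafting $R\circ_e S$ in $T$, the square
\begin{equation}\label{glue}
\vcenter{\xymatrix{F(e)\ar[r]\ar[d] & F(S)\ar[d]\\ F(R)\ar[r] & F(R\circ_e S)}}
\end{equation}
is a push-out. This is automatic when $R$ or $S$ is an edge. Let $\El(T)\subset\Sub(T)$ consist of the
edges and the vertices. For any $F$, let $LF$ be the left Kan extension of $F|_{\El(T)}$ to $\Sub(T)$. Thus
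$LF(S)=\colim_{\El(S)}F$, and the counit $\epsilon:LF\to F$ is invertible on $\El(T)$.

\begin{lem}\label{lglue}
The diagram $LF$ is glued, and $F$ is glued if and only if $\epsilon$ is an equivalence.
\end{lem}

\textit{Proof:} The nerve of $\El(R\circ_eS)$ is the union of the nerves of $\El(R)$ and $\El(S)$, which meet
in the point $e$. So $LF$ is glued. A subtree with at least two vertices is a grafting of two subtrees with
fewer vertices. By induction, a map of glued diagrams which is invertible on $\El(T)$ is invertible.
\hfill $\Box$ \\

For $K\in\T$, define $\D_K:B\to\Cat$ by the pull-back
$$\D_K(x,T)=\Fun(\Sub(T),\T/x)\times_{\Fun(\Ed(T),\T/x)}\{K\times x\}.$$
An object is a diagram on $\Sub(T)$ with an identification of its value on each edge with $K\times x$. An
arrow $\beta=(u,f)$ acts by $(\beta^*F)(S')=u^*F(f(S'))$. This preserves glued diagrams, because $f$
preserves graftings and $u^*$ preserves push-outs.

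\begin{df}\label{dend}
The \emph{operad of cospans} $\End(K)$ is the subfunctor of $\D_K$ given by the full subcategories of glued
diagrams.
\end{df}

By Lemma \ref{lglue}, $\End(K)(x,T)$ is the $\s$-category of diagrams $\El(T)\to\T/x$ with value $K\times x$
on the edges. This is the product, over the vertices $v$ of $T$, of the $\s$-categories of cospans
$\coprod_{n_v}K\times x\to F(v)\leftarrow K\times x$ over $x$, where $n_v$ is the number of inputs of $v$.
So the Segal condition holds, and descent in $x$ follows from (a). By (\ref{glue}), contracting an inner
edge composes two cospans by push-out.

\begin{rmk}\rm
In \cite[\S 2]{to} this operad is presented by strict cospans in a model topos $M$, which are then derived.
The translation, which plays no part below, is as follows. Apply Definition \ref{dend} to the ordinary
categories $M/x$ and a fibrant model of $K$. Lemma \ref{lglue} identifies the result with To\"en's
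pseudo-functor. Consider the cospans in which each map from a copy of $K\times x$ is a monomorphism and every
base change of the apex is a homotopy pull-back. They include the identities and the fibrant and cofibrant
cospans. They are stable under composition and base change, and on them both operations are already derived.
The functors $M/x\to\T/x$ therefore induce a morphism from the derived operad to $\End(K)$. It is an
equivalence on corollas, and so on all trees.
\end{rmk}

The next two lemmas are formal. The first passes from arbitrary diagrams to glued ones, and the second
produces diagrams from a functor on $J$.

\begin{lem}\label{lcore}
The operation $L$ defines a functor $L:\int\D_K\to\int\End(K)$ over $B$. For $\beta=(u,f)$, the comparison
map $\beta^*LF\to L\beta^*F$ is invertible if and only if $u^*\epsilon$ is invertible at $f(v)$ for every
vertex $v$ of the source of $f$.
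\end{lem}

\textit{Proof:} Since $\epsilon$ is invertible on edges, it lifts to a map in $\D_K(x,T)$. Maps from a glued
diagram are determined by their restriction to $\El(T)$, so this lift exhibits $L$ as right adjoint to the
inclusion $\End(K)(x,T)\subset\D_K(x,T)$. By (c), these adjoints assemble over $B$.

By naturality of the counit, the comparison map followed by $\epsilon:L\beta^*F\to\beta^*F$ is
$\beta^*\epsilon$. The comparison map is a map of glued diagrams, invertible on edges, so it is invertible if
and only if it is so at each vertex $v$. There $L\beta^*F\to\beta^*F$ is invertible, and $\beta^*\epsilon$ is
the value of $u^*\epsilon$ at $f(v)$. \hfill $\Box$

\begin{lem}\label{lfam}
Let $\OO$ be an $\s$-operad in $\T$, let $E:J\to\T$ be a functor, and put $K=E(\eta,\eta)$. Let
$p:E\to\OO\pi$ be a natural transformation such that, for all $f:T'\to T$ and $S'\subset T'$, the square
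\begin{equation}\label{cart}
\vcenter{\xymatrix{E(T,f(S'))\ar[r]\ar[d] & E(T',S')\ar[d]\\ \OO(T)\ar[r] & \OO(T')}}
\end{equation}
is cartesian. Then there is a natural transformation $a:\OO\to\D_K$ sending $\sigma:x\to\OO(T)$ to the
diagram $S\mapsto x\times_{\OO(T)}E(T,S)$.
\end{lem}

\textit{Proof:} Let $Y_x\to\Omega^{op}$ be the left fibration of pairs $(T,\sigma:x\to\OO(T))$, and let
$J_x=Y_x\times_{\Omega^{op}}J$. For any $\s$-category $\C$, the space of natural transformations
$\Map(x,\OO(-))\to\Fun(\Sub(-),\C)$ is
$$\lim_{(T,\sigma)\in Y_x}\Map(\Sub(T),\C)\simeq\Map\Big(\colim_{(T,\sigma)\in Y_x^{op}}\Sub(T),\ \C\Big).$$
By (b), this is the space of functors $J_x\to\C$ which invert the arrows lying over cartesian arrows of $J$.
The identification is natural in $x$ and $\C$, and is compatible with replacing $\Sub$ by $\Ed$.

Base change of $p$ gives functors
$$J_x\to\T/x,\qquad (T,S,\sigma)\mapsto x\times_{\OO(T)}E(T,S).$$
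They are natural in $x$: together they form a functor from the comma $\s$-category $\T\downarrow\OO\pi$ to
$\Fun(\Delta^1,\T)$, which preserves cartesian arrows over $\T$ by pasting of pull-backs. They invert the
required arrows because (\ref{cart}) is cartesian. We obtain a natural transformation
$\Map(x,\OO(T))\to\Fun(\Sub(T),\T/x)$.

It remains to identify its restriction to edges. The full subcategory of $J$ on the pairs $(T,e)$, with $e$
an edge, has $(\eta,\eta)$ as terminal object. On this subcategory we therefore have a natural map
$E\to\OO\pi\times K$ over $\OO\pi$, which is an equivalence by (\ref{cart}). So the restrictions to edges of
the functors $J_x\to\T/x$ are constant with value $K\times x$, naturally in $x$. This is a lift of our
transformation to $\D_K$. \hfill $\Box$

\section{The adjoint representation}

\begin{thm}\label{tlax}
Let $\OO$ be an $\s$-operad in an $\s$-topos $\T$, with $\OO(0)\simeq\OO(1)\simeq *$. There is a natural lax
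morphism
$$ad:\OO\longrightarrow\End(\OO(2))$$
whose value on the identity of $\OO(n)$ is the cospan (\ref{cospan}).
\end{thm}

Explicitly, the legs of (\ref{cospan}) are $(\sigma,\mu)\mapsto\sigma\circ_i\mu$ for $1\leq i\leq n$ and
$(\mu,\sigma)\mapsto\mu\circ_1\sigma$. In each case the second input of $\mu$ is renumbered to be the last
input of the composite. \\

\textit{Proof:} \textbf{Step 1: the functor $E$.} By Lemma \ref{ltree}, the formula
$$E(T,S)=\OO(T)\times_{\OO(T/S)}\OO((T/S)^+)$$
defines a functor $E:J\to\T$, and the first projection is a natural transformation $p:E\to\OO\pi$. Both
depend functorially on $\OO$. \\

\textbf{Step 2: base change.} Let $s:C_n\to T$ have image $S$. Then $\bar s:C_n\to T/S$ is the inclusion of
$v_S$, and the square (\ref{cart}) for $s$ and $S'=C_n$ is the outer rectangle of
$$\xymatrix{
E(T,S)\ar[r]\ar[d] & \OO((T/S)^+)\ar[r]\ar[d] & \OO(C_n^+)\ar[d]\\
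\OO(T)\ar[r] & \OO(T/S)\ar[r] & \OO(C_n).}$$
The left square is cartesian by definition. The right square is cartesian by the Segal condition, since its
left column is the product of its right column with the $\OO(w)$, for $w\neq v_S$ a vertex of $T/S$. So the
rectangle is cartesian.

For general $f$ and $S'$, choose $s':C_n\to T'$ with image $S'$. The square (\ref{cart}) for $f$, followed by
the rectangle for $s'$, is the rectangle for $fs'$. Hence (\ref{cart}) is always cartesian.

Since $\OO(C_n^+)\simeq\OO(n+1)\times\OO(0)\simeq\OO(n+1)$, the rectangle also gives
\begin{equation}\label{value}
E(T,S)\simeq\OO(T)\times_{\OO(n)}\OO(n+1).
\end{equation}
In particular $E(\eta,\eta)\simeq *\times_{\OO(1)}\OO(2)\simeq\OO(2)$. \\

\textbf{Step 3: the lax morphism.} Lemma \ref{lfam} now gives a natural transformation
$a:\OO\to\D_{\OO(2)}$, and we put
$$ad=L\circ a.$$
If $f$ is the inclusion of a subtree, each $f(v)$ is a vertex, and $\epsilon$ is invertible at vertices. By
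Lemma \ref{lcore}, $ad$ is a lax morphism.

On a corolla $L$ is the identity, so $ad$ sends the identity of $\OO(n)$ to the diagram $E(C_n,-)$. Its
apex is $\OO(C_n^+)\simeq\OO(n+1)$. For an edge $e$, the tree $(C_n/e)^+$ is $C_n$ with a binary vertex
inserted in $e$, whose second input carries a stump. Thus
$E(C_n,e)\simeq\OO((C_n/e)^+)\simeq\OO(n)\times\OO(2)$. The leg at $e$ is induced by
$C_n^+\to(C_n/e)^+$, the inner face which merges the original vertex with the binary one. It is therefore
the composition described above. \hfill $\Box$

\begin{prop}\label{pcrit}
The lax morphism $ad$ is a morphism if and only if $Q_{m,n}$ is cartesian for all $m\geq 2$ and $n\geq 0$.
It restricts to a morphism on the trees without stumps if and only if $Q_{m,n}$ is cartesian for all
$m,n\geq 2$.
\end{prop}

\textit{Proof:} Every subtree is the image of a corolla. By Lemmas \ref{lglue} and \ref{lcore}, $ad$ is
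therefore a morphism if and only if every $a(\sigma)$ is glued. Each $a(\sigma)$ is a base change of some
$E(T,-)=a(id_{\OO(T)})$, so this means that every $E(T,-)$ is glued.

Let $U=C_m\circ_eC_n$ be the tree with two vertices, where $m\geq 1$ and $n\geq 0$. A grafting of a subtree
with $n$ leaves onto a subtree with $m$ leaves in $T$ is the image of a morphism $U\to T$. By (\ref{cart}),
its square (\ref{glue}) is a base change of the square for $U$. So all the $E(T,-)$ are glued if and only if
all the $E(U,-)$ are. By (\ref{value}), the square for $U$ is
$$\xymatrix{
\OO(2)\times\OO(n)\times\OO(m)\ar[r]\ar[d] & \OO(n+1)\times\OO(m)\ar[d]\\
\OO(n)\times\OO(m+1)\ar[r] & (\OO(n)\times\OO(m))\times_{\OO(n+m-1)}\OO(n+m).}$$
As in Step 3, its maps come from inner faces and are the compositions of $\OO$. It is a push-out exactly
when $Q_{m,n}$ is cartesian.

If $m=1$ or $n=1$, the degeneracy $U\to C_{n+m-1}$ induces an equivalence $\OO(n+m-1)\to\OO(U)$, because
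$\OO(1)\simeq *$. Base change along it turns the square into the square of a grafting with an edge, which is
a push-out. These cases thus impose no condition, and the first assertion follows.

Every subtree of a tree without stumps has at least one leaf. The same argument applied to these trees
involves only $m,n\geq 1$, and gives the second assertion. \hfill $\Box$ \\

This completes the proof of Theorem \ref{tmain}.

\begin{rmk}\rm
In the proof of Theorem \ref{tlax}, the hypothesis $\OO(0)\simeq\OO(1)\simeq *$ served only to identify the
values of $E$. Without it, the same proof gives a lax action of $\OO$ on $E(\eta,\eta)$, the fibre of
$\OO(2)\times\OO(0)\to\OO(1)$ over the identity.
\end{rmk}

\section{One example: unital magmas}

Let $\M$ be the operad in sets whose algebras have a commutative product $\mu$ with a unit $1$, and no
associativity law. We regard it as an $\s$-operad in spaces. We have $\M(0)=\{1\}$, and for $n\geq 1$ the set
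$\M(n)$ consists of the isomorphism classes of non-planar binary rooted trees with $n$ labelled leaves.
Composition is by grafting, and inserting $1$ in a leaf of a tree with at least two leaves erases that leaf
and the vertex below it. In particular $\M(0)=\M(1)=\M(2)=*$.

\begin{prop}
For $\M$, the squares $Q_{m,n}$ with $m,n\geq 2$ are cartesian, but there is no morphism
$\M\to\End(\M(2))$ with components (\ref{cospan}).
\end{prop}

\textit{Proof:} Let $F_\sigma$ be the fibre of $\M(n+1)\to\M(n)$ over $\sigma$. For $n\geq 1$, a point of
$F_\sigma$ is obtained by attaching a new leaf to the middle of an edge of $\sigma$. So $F_\sigma$ is the set
of edges of $\sigma$, and the legs of (\ref{cospan}) select the leaves and the root. The edges of a grafting
$\sigma\circ_i\tau$ are those of $\sigma$ and those of $\tau$, with the $i$-th leaf of $\sigma$ identified
with the root of $\tau$. Hence $F_\sigma\sqcup_*F_\tau\to F_{\sigma\circ_i\tau}$ is a bijection, and the
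push-out is a homotopy push-out because the legs are injective. This proves the first assertion.

Now $F_\mu$ has three points, while $F_1=\M(1)$ and $F_{id}=\M(2)$ have one point each. Since
$\mu\circ_1 1=id$, a morphism with components (\ref{cospan}) would give an equivalence
$F_\mu\sqcup_*F_1\simeq F_{id}$ between a set with three elements and a set with one. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{ba} C. Barwick, \emph{Spectral Mackey functors and equivariant algebraic K-theory (I)},
Adv. Math. 304 (2017), 646--727.

\bibitem{bu} S. Burkin, \emph{Twisted arrow categories, operads and Segal conditions}, arXiv:2105.11613.

\bibitem{dft} J. Ducoulombier, B. Fresse, V. Turchin, \emph{Projective and Reedy model category structures
for (infinitesimal) bimodules over an operad}, arXiv:1911.03890.

\bibitem{hau} R. Haugseng, \emph{Iterated spans and classical topological field theories},
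Math. Z. 289 (2018), 1427--1488.

\bibitem{ho} T. Hoang, \emph{Quillen cohomology of enriched operads}, arXiv:2005.01198.

\bibitem{kt} D. Kern, Ph.D. thesis, Universit\'e d'Angers, 2021 (as described in the introduction of
\cite{po}).

\bibitem{ke} D. Kern, \emph{All Segal objects are generalised monads in spans}, arXiv:2401.04704.

\bibitem{ht} J. Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University
Press, 2009.

\bibitem{ha} J. Lurie, \emph{Higher Algebra}, September 2017.

\bibitem{mr} E. Mann, M. Robalo, \emph{Brane actions, categorifications of Gromov--Witten theory and quantum
K-theory}, Geom. Topol. 22 (2018), 1759--1836.

\bibitem{mw} I. Moerdijk, I. Weiss, \emph{Dendroidal sets}, Algebr. Geom. Topol. 7 (2007), 1441--1470.

\bibitem{po} H. Pourcelot, \emph{Brane actions for coherent $\s$-operads}, arXiv:2302.12206.

\bibitem{to} B. To\"en, \emph{Operations on derived moduli spaces of branes}, arXiv:1307.0405.

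\end{thebibliography}

\end{document}
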